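\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\lr}{\lrcorner\,}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\ts}{\tilde\sigma}

\begin{document}
\title[The Laplacian flow and its limit map]{A Short Proof of the Existence, Convergence and Limit Map Theorems for the Laplacian Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the three main theorems of Xu and Ye on the Laplacian flow of closed $G_2$-structures. Uniqueness follows from an energy estimate for the 3-form and its torsion alone. Convergence, smoothness of the limit map and the identification of the limit in the moduli space follow from the implicit function theorem, applied to a 2-form potential on the whole time axis. The only input from parabolic theory is linear Schauder theory.
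\end{abstract}
\maketitle

\noindent Table of Contents\\
1. Introduction\\
2. $G_2$-structures\\
3. An identity for the codifferential on 3-forms\\
4. Linear parabolic theory\\
5. Short time solutions of the gauge fixed flow\\
6. Short time solutions of the Laplacian flow\\
7. Long time behavior of the gauge fixed flow\\
8. Convergence of the Laplacian flow\\
9. The limit map\\
Appendix: Function spaces

\section{Introduction}

A $G_2$-structure $\sigma$ on a 7-manifold determines a Riemannian metric. If $\sigma$ is torsion-free, this metric is Ricci flat and has holonomy in $G_2$. As a way of finding such structures, Bryant \cite{B} introduced the Laplacian flow
\begin{equation}\label{flow}
\p_t\sigma=\Delta_\sigma\sigma,\qquad d\sigma=0 .
\end{equation}
Xu and Ye \cite{XY} proved three main theorems about it, and we reprove all three. Throughout, $M$ is a compact 7-manifold without boundary and $0<\mu<1$. The function spaces are recalled in the Appendix.

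\begin{theo}\label{existence}
Let $\sigma_1$ be a closed $G_2$-structure of class $C^{4+\mu}$. There are $T>0$ and a solution $\sigma$ of \eqref{flow} on $M\times[0,T]$, with $\sigma(0)=\sigma_1$, such that:
\begin{enumerate}
\item[(i)] $\sigma\in\cC^{l-2,(l-1)/2}$ for every non-integer $l\ge4+\mu$ with $\sigma_1\in C^l$. In particular $\sigma\in\cC^{2+\mu,(3+\mu)/2}$, and $\sigma$ is smooth if $\sigma_1$ is.
\item[(ii)] $\sigma$ is the only solution of class $\cC^{2,1}$, and hence the only one of class $\cC^{2+\mu,(2+\mu)/2}$, with initial value $\sigma_1$.
\item[(iii)] For some $C^{3+\mu}$ diffeomorphism $\phi$ of $M$, $\phi^*\sigma$ is a smooth solution on $M\times(0,T]$.
\end{enumerate}
\end{theo}

\begin{theo}\label{stability}
Let $\sigma_0$ be a smooth torsion-free $G_2$-structure. There is an open $C^{1+\mu}$-ball $\cU$ about $\sigma_0$, in the space of all smooth closed 3-forms, such that for each $\sigma_1\in\cU$ the flow \eqref{flow} has a unique smooth solution on $M\times[0,\infty)$ starting at $\sigma_1$. This solution converges exponentially, in every $C^k$ norm, to a smooth torsion-free $G_2$-structure $\cF(\sigma_1)$.
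\end{theo}

Let $\mathcal T$ be the set of smooth torsion-free $G_2$-structures and $\pi:\mathcal T\to\mathcal T/\mathrm{Diff}_0(M)$ the quotient map.

\begin{theo}\label{limitmap}
The map $\cF:\cU\to\mathcal T\subset\Omega^3(M)$ is smooth for the $C^\infty$ topologies. Every $\sigma_1$ in a smaller $C^{1+\mu}$-ball $\cU'$ about $\sigma_0$ is cohomologous to some $\sigma'\in\mathcal T\cap\cU$. The point $\Pi(\sigma_1)=\pi(\sigma')$ does not depend on the choice of $\sigma'$, and
\[
\pi\circ\cF=\Pi\quad\text{on }\cU'.
\]
\end{theo}

These statements contain Theorems 1.1--1.3 of \cite{XY}. There the diffeomorphism in (iii) may depend on $t$, and the initial values lie in a ``strong $C^{2+\mu}$-neighborhood'', that is, a small $C^{2+\mu}$-ball cut down by a $C^{4+\mu}$ bound. Our $\cU'$ contains such a set. The projection $\Pi$ of \cite[Section 9.1]{XY} sends $\sigma_1$ to the class of a cohomologous torsion-free $\sigma'$ with $\|\sigma'-\sigma_0\|_{C^{2+\mu}}\le C\|\sigma_1-\sigma_0\|_{C^{2+\mu}}$, so near $\sigma_0$ it is the map above. We now compare the proofs.

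\medskip\noindent{\bf Existence and uniqueness}

After DeTurck's gauge fixing \cite{D}, the flow is parabolic only along closed forms. Bryant and Xu \cite{BX} deal with this by the Nash--Moser theorem, Bedulli and Vezzoni \cite{BV2} by Hamilton's theorem on flows with an integrability condition \cite{Ha}, and Xu and Ye by a parabolic theory for closed forms. We write the evolving form as $\sigma_1+d\beta$ and solve an ordinary parabolic system for the unconstrained 2-form $\beta$. Potentials have been used for the linearized equation, for instance in \cite{BV1,Kh}, and an extension to all forms is used for the coflow in \cite{DP}. Our vector field is that of \cite{XY}, and Lemma \ref{identity} is a form of the identities in \cite{BX,XY}. Its proof below is a single computation.

In \cite{BX,XY}, uniqueness requires solving a second parabolic equation, for diffeomorphisms. Lotay and Wei \cite{LW1} instead adapt Kotschwar's energy method \cite{Ko}. They treat smooth solutions and track six differences: those of the 3-forms, metrics, connections, torsions, derivatives of the torsions, and curvatures. We show that the 3-forms and the torsions suffice. No gauge or curvature enters, and the argument applies to $\cC^{2,1}$ competitors.

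\medskip\noindent{\bf Convergence and the limit map}

The proof in \cite{XY} first finds a torsion-free target in each cohomology class, using a refinement of Joyce's theorem on the moduli space \cite{J}. It then combines $L^2$ decay, Moser iteration and a continuity argument, and finally estimates differences of solutions to obtain smoothness of $\cF$. Stability within the class $[\sigma_0]$ was proved again in \cite{LW2}, using Shi-type estimates; see also \cite{BV1}. Li and Li \cite{LL} build on \cite{LW2} to reach a $C^0$-neighborhood in that class, an improvement which we do not pursue. We know of no proof of Theorem \ref{limitmap} other than that of \cite{XY}.

Exponentially weighted spaces are a standard tool for stability, see \cite[Chapter 9]{Lu}. We let the limit be part of the unknown, by working with forms that are the sum of a time-independent and an exponentially decaying term. The implicit function theorem then produces the solution, its limit and their smooth dependence on $\sigma_1$ together, for all nearby cohomology classes. Joyce's theorem is not needed, since the flow itself supplies the torsion-free structures and the isotopies between them.

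\medskip
Sections 2--4 contain the algebra and the linear theory. Theorem \ref{existence} is proved in Sections 5 and 6, Theorem \ref{stability} in Sections 7 and 8, and Theorem \ref{limitmap} in Section 9.

\section{$G_2$-structures}

We use the conventions and the following basic facts of \cite{B}. A $G_2$-structure is a 3-form $\sigma$ which at each point is linearly equivalent to
\[
e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\]
This is an open condition. The metric, the Hodge star $*$ and the 4-form $\psi=\Theta(\sigma)=*\sigma$ are smooth pointwise functions of $\sigma$. We have $**=1$ and $d^*=-*d*$ on 3-forms. Put
\[
\tau=\tau_\sigma=d^*_\sigma\sigma=-*d\psi .
\]
The structure is torsion-free if and only if $d\sigma=0$ and $\tau=0$. For closed $\sigma$ we have $\Delta_\sigma\sigma=d\tau$.

The 2-forms split orthogonally into
\begin{align*}
\Lambda^2_7&=\{X\lr\sigma\}=\{*(\xi\wedge\psi):\xi\in\Lambda^1\}=\{\omega:\omega\wedge\sigma=2*\omega\},\\
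\Lambda^2_{14}&=\{\omega:\omega\wedge\psi=0\}=\{\omega:\omega\wedge\sigma=-*\omega\}.
\end{align*}
Thus $\omega+*(\omega\wedge\sigma)\in\Lambda^2_7$ for every 2-form $\omega$. If $\sigma$ is closed, then $\tau\in\Lambda^2_{14}$ \cite[Proposition 1]{B}. Each 3-form has a unique orthogonal decomposition
\begin{equation}\label{decomp}
\theta=f\sigma+*(\alpha\wedge\sigma)+\gamma,\qquad \gamma\wedge\sigma=0,\quad\gamma\wedge\psi=0,
\end{equation}
with a function $f$ and a 1-form $\alpha$. The derivative of $\Theta$ is \cite[Proposition 10.3.5]{J}
\begin{equation}\label{DTheta}
D\Theta_\sigma(\theta)=\tfrac43f\psi+\alpha\wedge\sigma-*\gamma=-*\theta+\tfrac73f\psi+2\alpha\wedge\sigma .
\end{equation}

\begin{lem}[Bryant]\label{dpsi}
Along a $\cC^{2,1}$ solution of \eqref{flow} we have $\p_t\psi=-*d\tau+\frac13|\tau|^2\psi$.
\end{lem}
\begin{proof}
Differentiating $\tau\wedge\sigma=-*\tau=d\psi$ and $\tau\wedge\psi=0$ gives $d\tau\wedge\sigma=0$ and $d\tau\wedge\psi=\tau\wedge*\tau$. So $\theta=d\tau$ has $\alpha=0$ and $f=\frac17|\tau|^2$ in \eqref{decomp}. Apply \eqref{DTheta}.
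\end{proof}

\section{An identity for the codifferential on 3-forms}

Fix a smooth $G_2$-structure $\sigma_0$, not necessarily closed, and put $\psi_0=\Theta(\sigma_0)$. Except in Section 6.2, norms and the operators $*$, $\nabla$, $d^*$, $\Delta$ refer to $\sigma_0$ unless marked otherwise. So do the harmonic projection $H$ and the Green operator $G$.

Decompose a 3-form $\theta$ by \eqref{decomp} with respect to $\sigma_0$, and define a vector field $X(\theta)$ by
\begin{equation}\label{X}
X(\theta)\lr\sigma_0=\tfrac73*(df\wedge\psi_0)+2\big(d\alpha+*(d\alpha\wedge\sigma_0)\big).
\end{equation}
This is possible because both terms on the right lie in $\Lambda^2_7$. For a $G_2$-structure $\sigma=\sigma_0+\theta$ put
\begin{equation}\label{P}
P(\sigma)=\tau_\sigma+X(\theta)\lr\sigma-2\,d\alpha .
\end{equation}
It has the form $P(\sigma)=a(\sigma)\nabla\sigma+b(\sigma)$, with $a$ and $b$ smooth fiber-preserving maps. For closed $\sigma$, Cartan's formula gives $dP(\sigma)=\Delta_\sigma\sigma+\mathcal L_{X(\theta)}\sigma$. The \emph{gauge fixed flow} is
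\begin{equation}\label{gauged}
\p_t\ts=dP(\ts),\qquad d\ts=0 .
\end{equation}

\begin{lem}\label{identity}
If $\sigma_0$ is torsion-free, then $P(\sigma_0)=0$ and $DP_{\sigma_0}(\theta)=-d^*\theta$ for every 3-form $\theta$. For general $\sigma_0$, the last formula holds up to terms of order zero in $\theta$.
\end{lem}
\begin{proof}
Let $d\sigma_0=0$ and $d\psi_0=0$. By \eqref{DTheta} and \eqref{X}, the linearization of $\tau_\sigma=-*_\sigma d\Theta(\sigma)$ is
\[
*d*\theta-\tfrac73*(df\wedge\psi_0)-2*(d\alpha\wedge\sigma_0)=-d^*\theta-X(\theta)\lr\sigma_0+2\,d\alpha .
\]
The last two terms cancel against the linearization of the rest of \eqref{P}. In general the same computation has extra terms, in which $d\sigma_0$ or $d\psi_0$ multiplies the undifferentiated $\theta$.
\end{proof}

Consider the linear operator on 2-forms
\[
L_\sigma\beta=a(\sigma)\nabla d\beta-dd^*\beta .
\]
By the lemma, $L_{\sigma_0}$ has the principal symbol of $-\Delta$. The symbol of $L_\sigma$ at $x$ is built from $\sigma_0(x)$ and $\sigma(x)$ by linear algebra, and all the pairs $(T_xM,\sigma_0(x))$ are isomorphic. Hence there is a \emph{universal} $\epsilon_0>0$ such that forms with $|\sigma-\sigma_0|\le\epsilon_0$ are $G_2$-structures for which $L_\sigma$ is uniformly strongly elliptic.

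\section{Linear parabolic theory}

From now on $k>0$ is a non-integer, and $\cC^k$ stands for $\cC^{k,k/2}$.

\subsection{Schauder theory}
Let $I$ be $[0,T]$ or $[0,\infty)$. Let $L=A^{ij}\nabla_i\nabla_j+B^i\nabla_i+B^0$ act on a tensor bundle, with coefficients in $\cC^k(M\times I)$. Assume that it is uniformly strongly elliptic: $\langle A^{ij}\xi_i\xi_jv,v\rangle\ge c|\xi|^2|v|^2$ for some $c>0$. We quote the classical theory of such systems; see \cite[Chapter VII]{LSU}, and \cite[Section 2]{Hu} for closed manifolds.

\begin{theo}\label{schauder}
{\rm(a)} If $I=[0,T]$, then $v\mapsto(\p_tv-Lv,\,v(0))$ is an isomorphism $\cC^{k+2}\to\cC^k\times C^{k+2}$.

{\rm(b)} Let $v\in\cC^{2+\nu}$ for some $\nu\in(0,1)$ and $h=\p_tv-Lv\in\cC^k$, both on $M\times[t_0,t_2]$. For $t_0<t_1<t_2$, $v$ is of class $\cC^{k+2}$ on $M\times[t_1,t_2]$ and
\[
\|v\|_{\cC^{k+2}(M\times[t_1,t_2])}\le C\Big(\|h\|_{\cC^k(M\times[t_0,t_2])}+\sup_{[t_0,t_2]}\|v\|_{L^2}\Big).
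\]
The constant depends on $L$ only through $c$ and the norms of the coefficients, and on the $t_i$ only through their differences.
\end{theo}

Using (a) with the exponents $k$ and $\min\{k,\nu\}$, and then (b) on intervals of fixed length, we get the following consequence.

\smallskip\noindent
(c) \emph{If $v$ is of class $\cC^{2+\nu}$ on bounded intervals and is bounded in $L^2(M)$, and if $h\in\cC^k(M\times I)$ and $v(0)\in C^{k+2}$, then $v\in\cC^{k+2}(M\times I)$.}

\subsection{Sections with a limit}
The operator $\Delta+H$ on 2-forms has a least eigenvalue $\lambda_1>0$. Fix $\lambda\in(0,\lambda_1)$. Let $\cE^k$ be the Banach space of sections
\[
v=v_\infty+e^{-\lambda t}\hat v,\qquad v_\infty\in C^k(M),\quad\hat v\in\cC^k(M\times[0,\infty)),
\]
with norm $\|v_\infty\|_{C^k}+\|\hat v\|_{\cC^k}$. Let $\cE^k_0$ be the subspace where $v(0)=0$.

The operators $\nabla:\cE^{k+1}\to\cE^k$, $\p_t:\cE^{k+2}\to\cE^k$ and $H:\cE^k\to\cE^k$ are bounded, and so is multiplication. A smooth fiber-preserving map $N$, defined for $|v|\le\epsilon_0$, induces a smooth map from $\{v\in\cE^k:\sup|v|<\epsilon_0\}$ to $\cE^k$. This follows from the same fact for $C^k$ and $\cC^k$, because
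\[
N(v)=N(v_\infty)+e^{-\lambda t}\Big(\int_0^1DN\big(v_\infty+s(v-v_\infty)\big)\,ds\Big)\hat v .
\]

\begin{lem}\label{iso}
On 2-forms, $\p_t+\Delta+H:\cE^{2+\mu}_0\to\cE^\mu$ is an isomorphism.
\end{lem}
\begin{proof}
The equation $(\p_t+\Delta+H)v=h$ with $v(0)=0$ means
\[
(\Delta+H)v_\infty=h_\infty,\qquad(\p_t+\Delta+H-\lambda)\hat v=\hat h,\qquad\hat v(0)=-v_\infty .
\]
The first equation has the unique solution $v_\infty=(G+H)h_\infty\in C^{2+\mu}$. The second splits into a linear ODE for $H\hat v$ and a heat equation for $\hat v-H\hat v$. By (a) it has a unique solution for all time. This solution is bounded in $L^2$, since
\[
\tfrac12\tfrac d{dt}\|\hat v\|_{L^2}^2\le-(\lambda_1-\lambda)\|\hat v\|_{L^2}^2+\|\hat h\|_{L^2}\|\hat v\|_{L^2}.
\]
Then $H\hat v\in\cC^{2+\mu}$ by its ODE, and $\hat v-H\hat v\in\cC^{2+\mu}$ by (c).
\end{proof}

\begin{lem}\label{regularity}
Let $L$ be uniformly strongly elliptic with coefficients in $\cE^k$. If $v\in\cE_0^{2+\mu}$ and $h=\p_tv-Lv\in\cE^k$, then $v\in\cE_0^{k+2}$.
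\end{lem}
\begin{proof}
Letting $t\to\infty$ gives $-L_\infty v_\infty=h_\infty$. So $v_\infty\in C^{k+2}$, by (b) for a time-independent section. Now $h+Lv_\infty$ lies in $\cE^k$ and has limit zero, whence
\[
(\p_t-L-\lambda)\hat v=e^{\lambda t}(h+Lv_\infty)\in\cC^k .
\]
As $\hat v$ is bounded and $\hat v(0)=-v_\infty$, (c) applies.
\end{proof}

\section{Short time solutions of the gauge fixed flow}

\begin{theo}\label{short}
Let $\sigma_1$ be a closed $C^{4+\mu}$ $G_2$-structure, and choose a smooth $\sigma_0$ with $|\sigma_1-\sigma_0|<\epsilon_0$. Then \eqref{gauged} has a solution $\ts$ on some interval $[0,T]$ with $\ts(0)=\sigma_1$. It is smooth for $t>0$, and it lies in $\cC^l(M\times[0,T])$ for every non-integer $l\ge4+\mu$ with $\sigma_1\in C^l$.
\end{theo}
\begin{proof}
It suffices to solve
\begin{equation}\label{potential}
\Phi(\beta):=\p_t\beta+dd^*\beta-P(\sigma_1+d\beta)=0,\qquad\beta(0)=0,
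\end{equation}
for then $\ts=\sigma_1+d\beta$ satisfies \eqref{gauged}. The map $\Phi$ is smooth, with values in $\cC^\mu$, on the set of $\beta\in\cC^{2+\mu}(M\times[0,T_0])$ with $\beta(0)=0$ and $|\ts-\sigma_0|<\epsilon_0$. Its derivative is $\p_t-L_{\ts}$ plus first order terms with $\cC^\mu$ coefficients. By (a), the derivative is an isomorphism.

We use the time shift of \cite{Ha,BX}. For small $T_0$ the form $\beta_0=tP(\sigma_1)$ lies in the domain of $\Phi$. Its image $h=\Phi(\beta_0)$ vanishes at $t=0$ and is Lipschitz in $t$ with values in $C^\mu(M)$. Put $h_T(t)=h(\max\{t-T,0\})$. Then $h_T-h$ is $O(T)$ in $C^\mu(M)$ and uniformly Lipschitz in $t$, so $\|h_T-h\|_{\cC^\mu}=O(T^{1-\mu/2})$. For small $T$ the inverse function theorem gives $\beta$ with $\Phi(\beta)=h_T$. It solves \eqref{potential} on $[0,T]$.

For the regularity, write \eqref{potential} as
\begin{equation}\label{linear}
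\p_t\beta-L_{\ts}\beta=a(\ts)\nabla\sigma_1+b(\ts).
\end{equation}
If $\sigma_1\in C^l$ and $\ts\in\cC^k$ with $k\le l-1$, then (c) gives $\beta\in\cC^{k+2}$, so $\ts\in\cC^{k+1}$. Starting with $k$ equal to the fractional part of $l$, we reach $\ts\in\cC^l$.

Finally, $\sigma_1=H\sigma_1+d\beta_1$ with $\beta_1=d^*G\sigma_1\in C^{5+\mu}$. Since $d^*\beta_1=0$, the form $\beta+\beta_1$ satisfies \eqref{linear} with the smooth form $H\sigma_1$ in place of $\sigma_1$. The same induction, with (b) in place of (c), shows that $\ts$ is smooth for $t>0$.
\end{proof}

\section{Short time solutions of the Laplacian flow}

\subsection{Existence}
Given a solution $\ts$ of \eqref{gauged}, define diffeomorphisms $\phi_t$ by
\begin{equation}\label{ode}
\p_t\phi_t=-X_t\circ\phi_t,\qquad\phi_0=\mathrm{id},\qquad X_t=X(\ts(t)-\sigma_0).
\end{equation}

\begin{lem}\label{pullback}
Let $\ts\in\cC^l(M\times[0,T])$ for a non-integer $l>4$. Then $\sigma(t)=\phi_t^*\ts(t)$ solves \eqref{flow}. Both $\sigma$ and $\p_t\sigma$ lie in $\cC^{l-2}$, and $\p_t\tau_\sigma$ exists and is continuous.
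\end{lem}
\begin{proof}
We have $X\in\cC^{l-1}$. Differentiating \eqref{ode} in space and using Gronwall's inequality bounds $\phi_t$ in $C^{l-1}$. The equation then bounds $\p_t\phi_t$ in $C^{l-1}$ and determines the higher time derivatives. So $\phi\in\cC^{l-1}$, and pulling back by $\phi$ preserves $\cC^{l-2}$. By naturality,
\[
\p_t\sigma=\phi_t^*(\p_t\ts-\mathcal L_X\ts)=\phi_t^*d\tau_{\ts}=d\tau_\sigma,\qquad
\p_t\tau_\sigma=\phi_t^*(\p_t\tau_{\ts}-\mathcal L_X\tau_{\ts}).
\]
The claims follow because $\tau_{\ts}\in\cC^{l-1}$ and $l-1>2$.
\end{proof}

\subsection{Uniqueness}

\begin{theo}\label{unique}
Let $\sigma$ and $\sigma'$ be $\cC^{2,1}$ solutions of \eqref{flow} on $[0,T]$ with the same initial value. If $\p_t\tau_{\sigma'}$ exists and is continuous, then $\sigma=\sigma'$.
\end{theo}
\begin{proof}
Here $*$ and the norms belong to $\sigma(t)$, primes refer to $\sigma'$, and $\|\cdot\|$ is the $L^2$ norm. Constants may depend on both solutions. Put
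\[
\theta=\sigma-\sigma',\qquad\chi=\psi-\psi',\qquad w=\tau-\tau',\qquad r=(*'-*)\tau' .
\]
The Hodge star is a smooth function of the 3-form. So $*'-*=O(|\theta|)$ and $\p_t(*'-*)=O(|\theta|+|\p_t\theta|)$. From \eqref{flow}, Lemma \ref{dpsi} and $*\tau=-d\psi$ we obtain
\begin{align*}
\p_t\theta&=dw,&\p_t\chi&=-*dw+O(|\theta|+|w|),\\
*w&=-d\chi+r,&\p_tr&=O(|\theta|+|dw|).
\end{align*}
We do not know that $w$ is differentiable in time, so we compare two times $s$ and $t$, written as subscripts. By the symmetry of the inner product and Stokes' theorem,
\begin{align*}
\int w_s\wedge*_sw_s-\int w_t\wedge*_tw_t
&=\int(w_s+w_t)\wedge(*_sw_s-*_tw_t)-\int w_t\wedge(*_s-*_t)w_s\\
&=\int d(w_s+w_t)\wedge(\chi_s-\chi_t)+\int(w_s+w_t)\wedge(r_s-r_t)\\
&\qquad-\int w_t\wedge(*_s-*_t)w_s .
\end{align*}
Divide by $s-t$ and let $s\to t$. Since $w$ and $dw$ are continuous, $\|w\|^2$ is differentiable, and
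\begin{align*}
\tfrac d{dt}\|w\|^2&=2\int dw\wedge\p_t\chi+2\int w\wedge\p_tr-\int w\wedge(\p_t*)w\\
&\le-2\|dw\|^2+C(\|\theta\|+\|w\|)(\|dw\|+\|w\|).
\end{align*}
Also $\frac d{dt}\|\theta\|^2\le C\|\theta\|(\|\theta\|+\|dw\|)$. By Young's inequality, $E=\|\theta\|^2+\|w\|^2$ satisfies $dE/dt\le CE$. As $E(0)=0$, $E$ vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Apply Lemma \ref{pullback} to the solution from Theorem \ref{short}. This gives $\sigma$ with $\sigma,\p_t\sigma\in\cC^{l-2}$, which implies (i) by the Appendix. For (ii), use this solution as $\sigma'$ in Theorem \ref{unique}. For (iii), take $\phi=\phi_T^{-1}$, so that $\phi^*\sigma(t)=(\phi_t\circ\phi_T^{-1})^*\ts(t)$. The family $\phi_t\circ\phi_T^{-1}$ is the flow of $-X_t$ that equals the identity at time $T$. It is smooth for $t>0$ because $X_t$ is.
\end{proof}

\section{Long time behavior of the gauge fixed flow}

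From now on $\sigma_0$ is torsion-free.

\subsection{Stationary solutions}
The first step of the next proof is the known fact that compact steady solitons are torsion-free \cite{Li,LW1}.

\begin{lem}\label{stationary}
There is $\delta>0$ with the following property. Let $\sigma=\sigma_0+\theta$ be smooth and closed, with $\|\theta\|_{C^{1+\mu}}<\delta$ and $dP(\sigma)=0$. Then $\sigma$ is torsion-free and $X(\theta)=0$. Two such forms $\sigma$ which are cohomologous are equal.
\end{lem}
\begin{proof}
Write $X=X(\theta)$. By \eqref{P}, $\omega=\tau_\sigma+X\lr\sigma$ is closed. In the metric of $\sigma$, the form $\tau_\sigma$ is coexact, hence $L^2$-orthogonal to $\omega$. It is also pointwise orthogonal to $X\lr\sigma$. Therefore $\tau_\sigma=0$ and $\omega=X\lr\sigma$.

By \eqref{X}, $X\lr\sigma_0=*d(\frac73f\psi_0+2\alpha\wedge\sigma_0)+2\,d\alpha$ has no harmonic part. So $H\omega=H(X\lr\theta)$. Since $\omega\wedge\sigma=2*_\sigma\omega$, and $\omega$ and $\sigma$ are closed,
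\[
\|X\|_{L^2}^2\le C\int\omega\wedge\omega\wedge\sigma=C\int H\omega\wedge H\omega\wedge\sigma\le C'\delta^2\|X\|_{L^2}^2 .
\]
For small $\delta$ this forces $X=0$.

Finally put $Q(\theta)=P(\sigma_0+\theta)+d^*\theta$. Then $\Delta\theta=dQ(\theta)$, so
\[
\theta=H\theta+dG\,Q(\theta).
\]
Near $0$ the map $dG\,Q:C^{1+\mu}\to C^{1+\mu}$ is smooth, and its derivative at $0$ vanishes by Lemma \ref{identity}. For small $\delta$ it is therefore $\frac12$-Lipschitz on the $\delta$-ball. So $H\theta$ determines $\theta$.
\end{proof}

\subsection{Global solutions}

\begin{theo}\label{global}
There is an open $C^{1+\mu}$-ball $\cU$ about $\sigma_0$, in the smooth closed 3-forms, such that each $\sigma_1\in\cU$ is the initial value of a solution $\ts$ of \eqref{gauged} on $[0,\infty)$ with these properties.
\begin{enumerate}
\item[(i)] For every $k$, $\ts$ lies in $\cE^k$, and $\sigma_1\mapsto\ts$ is a smooth map $\cU\to\cE^k$.
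\item[(ii)] The limit $\Xi(\sigma_1)=\ts_\infty$ is torsion-free and cohomologous to $\sigma_1$, and $X(\ts_\infty-\sigma_0)=0$.
\item[(iii)] $\Xi(\sigma_1)$ depends only on the cohomology class of $\sigma_1$. The map $\Xi$ is continuous for the $C^{1+\mu}$ norm, and $\Xi(\sigma_0)=\sigma_0$.
\end{enumerate}
\end{theo}
\begin{proof}
Let $Z^k$ be the Banach space of closed $C^k$ 3-forms. Put $\ts=\sigma_1+d\beta$ and
\[
\Psi(\sigma_1,\beta)=\p_t\beta+dd^*\beta+H\beta-P(\ts).
\]
If $\Psi(\sigma_1,\beta)=0$, then $\ts$ solves \eqref{gauged}, since $H\beta$ is closed. By Section 4.2, $\Psi$ is a smooth map into $\cE^k$ on the open subset of $Z^{k+1}\times\cE^{k+2}_0$ where $\sup|\ts-\sigma_0|<\epsilon_0$. By Lemma \ref{identity},
\[
\Psi(\sigma_0,0)=0,\qquad D_\beta\Psi(\sigma_0,0)=\p_t+dd^*+H+d^*d=\p_t+\Delta+H .
\]
Take $k=\mu$. Lemma \ref{iso} and the implicit function theorem give a smooth map $\sigma_1\mapsto\beta(\sigma_1)\in\cE_0^{2+\mu}$, defined on a ball about $\sigma_0$ in $Z^{1+\mu}$, with $\Psi(\sigma_1,\beta(\sigma_1))=0$ and $\beta(\sigma_0)=0$. Shrink the ball so that, for all $\sigma_1$ in it, $D_\beta\Psi:\cE_0^{2+\mu}\to\cE^\mu$ is invertible at $(\sigma_1,\beta(\sigma_1))$ and $\|\ts_\infty-\sigma_0\|_{C^{1+\mu}}<\delta$. Let $\cU$ be the set of smooth forms in this ball.

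Let $\sigma_1\in\cU$ and $\beta=\beta(\sigma_1)$. The equation reads
\[
\p_t\beta-L_{\ts}\beta=a(\ts)\nabla\sigma_1+b(\ts)-H\beta .
\]
If $\beta\in\cE^{k+1}$, then the coefficients and the right hand side lie in $\cE^k$, and Lemma \ref{regularity} gives $\beta\in\cE^{k+2}$. So $\beta$ lies in every $\cE^k$.

At this solution, $D_\beta\Psi$ is $\p_t-L_{\ts}+H$ plus first order terms, and all its coefficients lie in every $\cE^k$. The same induction shows that its inverse maps $\cE^k$ into $\cE_0^{k+2}$ for $k\in\mu+\mathbb N$. Hence the implicit function theorem also applies at $(\sigma_1,\beta)$ in $Z^{k+1}\times\cE_0^{k+2}$. By local uniqueness in $\cE_0^{2+\mu}$, the smooth map it yields agrees with $\beta(\cdot)$ near $\sigma_1$. This proves (i).

Letting $t\to\infty$ in $\Psi=0$ shows that $P(\ts_\infty)=dd^*\beta_\infty+H\beta_\infty$ is closed. As $\ts_\infty=\sigma_1+d\beta_\infty$, Lemma \ref{stationary} gives (ii) and the first claim of (iii). The rest of (iii) holds by the construction with $k=\mu$.
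\end{proof}

\section{Convergence of the Laplacian flow}

\begin{proof}[Proof of Theorem \ref{stability}]
Let $\sigma_1\in\cU$, let $\ts$ be given by Theorem \ref{global}, and let $\phi_t$ solve \eqref{ode}. By Lemma \ref{pullback} and Theorem \ref{unique}, $\sigma(t)=\phi_t^*\ts(t)$ is the unique smooth solution of \eqref{flow} starting at $\sigma_1$.

By Theorem \ref{global}(ii), $X_t=e^{-\lambda t}\hat X_t$ with $\hat X$ in every $\cC^k(M\times[0,\infty))$. In the time variable $s=t/(1+t)$, equation \eqref{ode} describes the flow of
\begin{equation}\label{Y}
Y_s=-(1+t)^2e^{-\lambda t}\hat X_t .
\end{equation}
Since $\p_s=(1+t)^2\p_t$, all derivatives of $Y$ tend to zero as $s\to1$. So $Y$ extends smoothly to the compact set $M\times[0,1]$. Its flow is a smooth isotopy, and thus $\phi_t$ converges in $C^\infty$ to some $\phi_\infty\in\mathrm{Diff}_0(M)$. Consequently $\sigma(t)$ converges in $C^\infty$ to the torsion-free structure
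\begin{equation}\label{F}
\cF(\sigma_1)=\phi_\infty^*\,\Xi(\sigma_1).
\end{equation}
Finally $\p_t\sigma=\phi_t^*d\tau_{\ts}$, and $d\tau_{\ts}$ lies in every $\cE^k$ and has limit zero. So $\|\p_t\sigma\|_{C^k}\le C_ke^{-\lambda t}$, and integration gives the exponential rate.
\end{proof}

\section{The limit map}

\begin{proof}[Proof of Theorem \ref{limitmap}]
By Theorem \ref{global}(i), $\Xi(\sigma_1)\in C^k$ and $\hat X\in\cC^k$ depend smoothly on $\sigma_1$, for every $k$. Formula \eqref{Y} defines a bounded linear map $\hat X\mapsto Y$ from $\cC^k$ to $C^j(M\times[0,1])$ when $j$ is an integer and $k>2j$. Regard $Y\in C^j(M\times[0,1])$ as a parameter in the ODE. By the differentiable dependence of solutions on initial points and parameters \cite[Chapter X]{Di}, $\phi_\infty(x)$ is a $C^j$ function of $(Y,x)$. Hence it is a smooth function of $(\sigma_1,x)$. By \eqref{F}, so is $\cF(\sigma_1)(x)$. As $M$ is compact, $\cF$ is a smooth map into $\Omega^3(M)$.

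By Theorem \ref{global}(iii), there is a ball $\cU'\subset\cU$ about $\sigma_0$ with $\Xi(\cU')\subset\cU$. For $\sigma_1\in\cU'$, the form $\Xi(\sigma_1)\in\mathcal T\cap\cU$ is cohomologous to $\sigma_1$. Now let $\sigma'$ be any element of $\mathcal T\cap\cU$ cohomologous to $\sigma_1$. The flow starting at $\sigma'$ is constant, by uniqueness, so $\cF(\sigma')=\sigma'$. From \eqref{F} and Theorem \ref{global}(iii) we get
\[
\pi(\sigma')=\pi(\cF(\sigma'))=\pi(\Xi(\sigma'))=\pi(\Xi(\sigma_1))=\pi(\cF(\sigma_1)).
\]
Thus $\Pi$ is well defined and equals $\pi\circ\cF$.
\end{proof}

\section*{Appendix: Function spaces}

For a non-integer $k>0$, $C^k$ is the H\"older space $C^{[k],k-[k]}(M)$. The parabolic space $\cC^k=\cC^{k,k/2}(M\times I)$ consists of the sections $\zeta$ whose derivatives $\p_t^j\nabla^i\zeta$ of weight $n=i+2j<k$ satisfy the following:
\begin{itemize}
\item they are bounded and continuous;
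\item they are $(k-n)$-H\"older in space if $k-n<1$;
\item they are $\frac{k-n}2$-H\"older in time if $k-n<2$.
\end{itemize}
All bounds are uniform on $M\times I$, also when $I=[0,\infty)$. These spaces are algebras. Composition with a smooth fiber-preserving map is a smooth operation on sections whose values stay in a compact subset of its domain. The class $\cC^{2,1}$ means that $\zeta$, $\nabla\zeta$, $\nabla^2\zeta$ and $\p_t\zeta$ are continuous.

The space $\cC^{k,(k+1)/2}$ of \cite{XY} has the same requirements of boundedness and spatial regularity. In time, it requires $\p_t^j\nabla^i\zeta$ to be $\frac{k+1-n}2$-H\"older whenever $i<k$ and $0<k+1-n<2$. This holds if $\zeta$ and $\p_t\zeta$ both lie in $\cC^k$. Indeed, for $j=0$ the section $\nabla^i\zeta$ is Lipschitz in time. For $j\ge1$ we have a derivative of $\p_t\zeta$ of weight $n-2$, which has time exponent $\min\{1,\frac{k+2-n}2\}$.

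\end{document}
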